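# A short proof that slow entropy recovers the fiber entropy of a generalized $[T,T^{-1}]$ system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carrasco-Vargas proved that, for a $\lambda$-unbounded cocycle $\tau$ over a subshift, there is a scale at which the topological slow entropy of $(y,x)\mapsto(Sy,T^{\tau(y)}x)$ equals $h_{\rm top}(T)$ for every invertible $T$. We give a short proof from the definitions, in full generality and with the same scale. The argument also removes the restriction $|\tau|\le1$ from his theorem on arbitrary scales, and determines exactly which cocycles admit a scale that recovers $h_{\rm top}(T)$.

## 1. Definitions and results

All spaces are nonempty, compact and metric. The notation $[i,j]$ denotes an interval of integers.

### Entropy and slow entropy

Let $f$ be a continuous self-map. Two points $z,z'$ are *$(n,\varepsilon)$-close* if $d(f^iz,f^iz')\le\varepsilon$ for $0\le i<n$. A set is *$(n,\varepsilon)$-spanning* if every point is $(n,\varepsilon)$-close to one of its members. Let $N_n(f,\varepsilon)$ be the least size of such a set. The topological entropy is
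$$h_{\rm top}(f)=\sup_{\varepsilon>0}\ \limsup_{n\to\infty}\frac1n\log N_n(f,\varepsilon).$$

A *scale* is a family $\mathbf a=(a_n(t))_{n\ge1,\,t>0}$ of positive numbers, nondecreasing in $n$ and $t$, with $a_n(t)\to\infty$ as $n\to\infty$. The upper *slow entropy* of Katok and Thouvenot [5] is
$$\overline{\rm ent}_{\mathbf a}(f)=\sup\Big\{t>0:\ \limsup_{n\to\infty}\frac{N_n(f,\varepsilon)}{a_n(t)}>0\ \text{ for some }\varepsilon>0\Big\},$$
where $\sup\emptyset=0$. The lower slow entropy $\underline{\rm ent}_{\mathbf a}(f)$ is defined with $\liminf$ in place of $\limsup$.

Since $N_n(f,\varepsilon)$ is monotone in $\varepsilon$, these definitions agree with those in [1], and it suffices to consider $\varepsilon=2^{-k}$ with $k$ large. They do not depend on the metric, because compatible metrics on a compact space are uniformly equivalent.

### The skew product

Let $Y\subset\mathcal A^{\mathbb Z}$ be a subshift on a finite alphabet, with shift map $S$. We use the standard metric, for which $d_Y(y,y')\le2^{-k}$ exactly when $y$ and $y'$ agree on $[-k,k]$. Everything below also applies to one-sided subshifts, with the negative coordinates omitted.

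Let $\tau\colon Y\to\mathbb Z$ be continuous. Fix integers $s\ge0$ and $m\ge1$ such that $\tau(y)$ depends only on $y|_{[-s,s]}$ and $|\tau|\le m$. Put $\tau_i(y)=\sum_{0\le j<i}\tau(S^jy)$. For a homeomorphism $T$ of $(X,d)$, the skew product $F=S\rtimes_\tau T$ is given by
$$F(y,x)=(Sy,T^{\tau(y)}x),\qquad\text{so that}\qquad F^i(y,x)=(S^iy,T^{\tau_i(y)}x).$$

Let $W_n=\{y|_{[-s,\,n-1+s]}:y\in Y\}$. A word $w\in W_n$ determines the set of visited sites
$$V(w)=\{\tau_i(y):0\le i<n\},$$
where $y\in Y$ is any extension of $w$. Following [1], we call $\tau$ *$\lambda$-unbounded* if
$$\liminf_{n\to\infty}\frac{|\{w\in W_n:|V(w)|\ge M\}|}{|W_n|}\ge\lambda\qquad\text{for every }M.$$
Finally, define
$$I(w)=V(w)+[0,m-1],\qquad q(w)=|I(w)|,\qquad a_n(t)=\sum_{w\in W_n}e^{t\,q(w)}.$$
Successive values of $\tau_i(y)$ differ by at most $m$, so $I(w)$ is an interval.

**Theorem 1** (Carrasco-Vargas [1, Theorem 1.3]). *Suppose that $\tau$ is $\lambda$-unbounded for some $\lambda>0$. Then $\mathbf a$ is a scale, and for every homeomorphism $T$ of a compact metric space,*
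$$\underline{\rm ent}_{\mathbf a}(S\rtimes_\tau T)=\overline{\rm ent}_{\mathbf a}(S\rtimes_\tau T)=h_{\rm top}(T)\in[0,\infty].$$

### Previous work and what is new

The only earlier proof I know is that of [1, Section 4]. The sequel [2] quotes a special case of the theorem from there. That proof has three parts:

1. It compares the spanning numbers of $F$ with a sum of spanning numbers of $T$ along the sets $V(w)$, which may have gaps.
2. It estimates spanning numbers along sets with gaps. The lower estimate uses the infimum rule for topological entropy of Downarowicz, Frej and Romagnoli [3], and infinite entropy is treated separately.
3. It compares the sum with $a_n(t)$ by choosing a succession of thresholds and splitting the words according to $|V(w)|$.

Here we change the metric on the fiber before counting. This fills the gaps, so only the ordinary spanning numbers of $T$ appear. Part 1 becomes an exact count, and part 2, including the infimum rule, is no longer needed. Part 3 is replaced by summing one inequality that holds for all words. The proof, in Section 2, relies on no cited result.

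The scale $\mathbf a$ and the idea of summing over base words are from [1]. Thickening a set of times by an interval is a classical device in sequence entropy [4], and [1] uses it within part 2. The final summation is the usual argument for Toeplitz's lemma on weighted averages.

Section 3 contains two strengthenings that follow from the same count. Theorem 2 extends [1, Theorem 1.4] from cocycles with values in $\{-1,0,1\}$ to all $\lambda$-unbounded cocycles. Theorem 3 replaces the hypothesis of Theorem 1 by a strictly weaker condition that is also necessary.

## 2. Proof of Theorem 1

Write $h=h_{\rm top}(T)$. We use two standard facts.

**(A)** If $t>h$, then $N_j(T,\varepsilon)=o(e^{tj})$ for every $\varepsilon>0$.

**(B)** If $t<h$ and $\varepsilon$ is small enough, then $N_j(T,\varepsilon)\ge e^{tj}$ for all $j\ge1$.

Fact (A) is immediate from the definition of $h$. For (B), cut each orbit into blocks of length $j$, and label each block by a $(j,\varepsilon)$-close member of a fixed minimal spanning set. Points that share their first $\lceil n/j\rceil$ labels are $(n,2\varepsilon)$-close, so $N_n(T,2\varepsilon)\le N_j(T,\varepsilon)^{\lceil n/j\rceil}$. Hence $\frac1j\log N_j(T,\varepsilon)\ge\limsup_n\frac1n\log N_n(T,2\varepsilon)$, and the right side exceeds $t$ for small $\varepsilon$.

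Give $Y\times X$ the compatible metric
$$D\big((y,x),(y',x')\big)=\max\Big\{d_Y(y,y'),\ \max_{0\le j<m}d(T^jx,T^jx')\Big\}.$$
Spanning numbers of $F$ refer to $D$. Those of $T$ still refer to $d$.

**Lemma.** *Let $k\ge s$, $\varepsilon=2^{-k}$ and $K=|\mathcal A|^{2(k-s)}$. For every $n\ge1$,*
$$\sum_{w\in W_n}N_{q(w)}(T,\varepsilon)\ \le\ N_n(F,\varepsilon)\ \le\ K\sum_{w\in W_n}N_{q(w)}(T,\varepsilon).$$
*No unboundedness assumption on $\tau$ is needed.*

*Proof.* By the formula for $F^i$, the points $(y,x)$ and $(y',x')$ are $(n,\varepsilon)$-close if and only if both of the following hold:

- $y$ and $y'$ have the same restriction $v$ to $[-k,n-1+k]$, and hence the same restriction $w\in W_n$;
- $d(T^jx,T^jx')\le\varepsilon$ for all $j\in I(w)$.

Put $\ell=\min I(w)$. Since $I(w)$ is an interval, the second condition says that $T^\ell x$ and $T^\ell x'$ are $(q(w),\varepsilon)$-close for $T$. As $T^\ell$ is a bijection, a minimal spanning set for $F$ has exactly $N_{q(w)}(T,\varepsilon)$ points over the cylinder of $v$. Each $w$ has at least one and at most $K$ extensions $v$. ∎

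*Proof of Theorem 1.* Since $q(w)\ge|V(w)|$, the hypothesis gives $\liminf_n a_n(t)/|W_n|\ge\lambda e^{tM}$ for every $M$. Therefore
$$|W_n|=o(a_n(t))\qquad\text{for every }t>0.\tag{$*$}$$
This is the only use of the hypothesis.

Every word of $W_n$ extends to a word of $W_{n+1}$, and extension does not decrease $q$. So $a_n(t)$ is nondecreasing in $n$. It increases with $t$ and tends to infinity by $(*)$, so $\mathbf a$ is a scale. (If strict increase in $n$ is wanted, multiply by $2-1/n$. This changes no slow entropy.)

*Lower bound.* Let $0<t<h$. For small $\varepsilon=2^{-k}$, the Lemma and (B) give $N_n(F,\varepsilon)\ge a_n(t)$ for all $n$. Thus $\underline{\rm ent}_{\mathbf a}(F)\ge h$.

*Upper bound.* Let $t>h$, let $\varepsilon=2^{-k}$ with $k\ge s$, and let $\delta>0$. By (A), there is a constant $C$ such that
$$N_j(T,\varepsilon)\le\delta e^{tj}+C\qquad\text{for all }j\ge1.$$
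The Lemma then gives
$$N_n(F,\varepsilon)\le K\big(\delta\,a_n(t)+C\,|W_n|\big).$$
By $(*)$, $\limsup_n N_n(F,\varepsilon)/a_n(t)\le K\delta$. Since $\delta$ is arbitrary, this limsup is $0$. Thus $\overline{\rm ent}_{\mathbf a}(F)\le h$.

We have shown $h\le\underline{\rm ent}_{\mathbf a}(F)\le\overline{\rm ent}_{\mathbf a}(F)\le h$. This includes the cases $h=0$ and $h=\infty$, in which one of the two bounds is trivial. ∎

## 3. Two strengthenings

### Arbitrary scales and step sizes

For $|\tau|\le1$, the next statement is [1, Theorem 1.4].

**Theorem 2.** *Suppose that $\tau$ is $\lambda$-unbounded for some $\lambda>0$, and let $\mathbf b$ be any scale. Then $c_n(t)=\sum_{w\in W_n}b_{q(w)}(t)$ defines a scale, and for every homeomorphism $T$,*
$$\underline{\rm ent}_{\mathbf b}(T)\le\underline{\rm ent}_{\mathbf c}(S\rtimes_\tau T)\le\overline{\rm ent}_{\mathbf c}(S\rtimes_\tau T)\le\overline{\rm ent}_{\mathbf b}(T).$$

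*Proof.* For every $M$ we have $\liminf_n c_n(t)/|W_n|\ge\lambda b_M(t)$. Hence $|W_n|=o(c_n(t))$, and $\mathbf c$ is a scale by the same argument as for $\mathbf a$. Fix $t>0$ and $\varepsilon=2^{-k}$ with $k\ge s$.

Suppose that $\liminf_jN_j(T,\varepsilon)/b_j(t)>0$. These ratios are all positive, so their infimum $\eta$ is positive. The Lemma gives $N_n(F,\varepsilon)\ge\eta\,c_n(t)$ for all $n$. This proves the first inequality.

Suppose that $N_j(T,\varepsilon)/b_j(t)\to0$. For each $\delta>0$ there is $C$ with $N_j(T,\varepsilon)\le\delta b_j(t)+C$ for all $j$. The Lemma gives $N_n(F,\varepsilon)\le K(\delta c_n(t)+C|W_n|)$, so $N_n(F,\varepsilon)/c_n(t)\to0$. This proves the last inequality. The middle one is trivial. ∎

### The exact hypothesis

**Theorem 3.** *For a subshift $(Y,S)$ and a continuous map $\tau\colon Y\to\mathbb Z$, the following are equivalent.*

1. *Condition $(*)$ holds.*
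2. *There is a scale $\mathbf a'$ such that $\underline{\rm ent}_{\mathbf a'}(S\rtimes_\tau T)=\overline{\rm ent}_{\mathbf a'}(S\rtimes_\tau T)=h_{\rm top}(T)$ for every homeomorphism $T$ of a compact metric space.*

*Proof.* Section 2 shows that (1) implies (2), with $\mathbf a'=\mathbf a$.

Assume (2) and fix $t>0$. Choose $T$ with $0<h_{\rm top}(T)<t$. For example, take a tower of large constant height $p$ over the full $2$-shift, which has entropy $(\log2)/p$. Since $\underline{\rm ent}_{\mathbf a'}(F)>0$, there are $u>0$ and $\varepsilon=2^{-k}$, with $k\ge s$, such that $a'_n(u)=O(N_n(F,\varepsilon))$. By (A) and the Lemma, $N_n(F,\varepsilon)=O(a_n(t))$. Hence
$$a'_n(u)=O(a_n(t)).$$

Now let $F_0$ be the skew product with a one-point fiber. By (2), $\overline{\rm ent}_{\mathbf a'}(F_0)=0$. Together with the Lemma, this gives
$$|W_n|\le N_n(F_0,\varepsilon)=o(a'_n(u)).$$
The two displays yield $(*)$. ∎

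**Examples.** Let $Y_0\subset\{0,1\}^{\mathbb Z}$ be a subshift with $p(n)$ words of length $n$. Form $Y$ by adding the fixed point $\dots222\dots$. Let $\tau=1$ at that point and $\tau=0$ on $Y_0$. With $s=0$ and $m=1$,
$$|W_n|=p(n)+1,\qquad a_n(t)=p(n)e^t+e^{tn},$$
and at most one word of $W_n$ has $|V(w)|\ge2$.

- If $Y_0$ is Sturmian, then $p(n)=n+1$. Condition $(*)$ holds, but $\tau$ is not $\lambda$-unbounded for any $\lambda>0$. So $(*)$ is strictly weaker than the hypothesis of Theorem 1.
- If $Y_0$ is the full shift, then $p(n)=2^n$, and $(*)$ fails for $t\le\log2$. No scale satisfies the conclusion of Theorem 1, even though the sums $\tau_n$ are unbounded.
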